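\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Sharp hypercontractivity on high dimensional expanders:\\
\footnotesize Square functions for $\epsilon$-product spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a hypercontractive inequality on high dimensional expanders that has no error term and has the optimal dependence on the exponent $q$. For functions of degree $d$ on $k$ coordinates, link expansion $q^{-O(d^2)}/k$ gives the constant $(Cq/\log q)^d$, which is sharp even on product spaces. Expansion $2^{-O(d^2)}/k$ gives $(Cq)^d$ for all $q$ at once, and at a fixed expansion the logarithm cannot be gained. As applications, we remove the logarithmic loss from Hopkins's inequality for global functions and prove a sharp level-$d$ inequality for sets of arbitrarily small measure. The main tool is a comparison of a low degree function with its square function.
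\end{abstract}
\maketitle

\section{Introduction}

The faces of a high dimensional expander (HDX) can be very few, and yet the vertices of a random face are nearly independent. Gur, Lifshitz and Liu \cite{GLL} formalised this as follows. A probability measure $\mu$ on a finite set $V_1\times\dots\times V_k$ is \emph{$\epsilon$-product} if, for all $i\ne j$, any function of $x_i$ and any function of $x_j$ have correlation at most $\epsilon$, also after conditioning on any set of the other coordinates. A randomly ordered face of a two-sided $\epsilon$-link expander has such a law.

Write $A_Sf=\E[f\mid x_S]$, and call $f$ an \emph{$S$-junta} if $A_Sf=f$. Put
\[
f^{=T}=\sum_{B\subseteq T}(-1)^{|T\setminus B|}A_Bf,\qquad f^{\le d}=\sum_{|T|\le d}f^{=T}.
\]
Following the theory of global functions on product spaces \cite{KLLM}, the main theorem of \cite{GLL} bounds a fourth moment by generalised influences:
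\begin{equation}\label{eq:GLL}
\|f^{\le d}\|_4^4\le20^d\sum_{|S|\le d}(4d)^{|S|}\,\E_xI^{\le d}_{S,x}[f]^2+O_k(\epsilon^2)\|f\|_2^2\|f\|_\infty^2 .
\end{equation}
Here $I^{\le d}_{S,x}[f]=A_S[(\sum_{T\supseteq S,|T|\le d}f^{=T})^2](x)$. Call $f$ \emph{$(d,\delta)$-global} if $A_S(f^2)\le\delta^2$ whenever $|S|\le d$. Hopkins \cite{H1} proved that such functions satisfy
\begin{equation}\label{eq:Hop}
\|f^{\le d}\|_q\le(500q)^d\delta^{1-2/q}\|f\|_2^{2/q}\qquad\text{for even $q$ and }\epsilon\le2^{-\tilde\Omega(qk)}.
\end{equation}

On product spaces, Keller, Lifshitz and Marcus \cite{KLM} showed that the right factor per degree is $q/\log q$, and they deduced a sharp level-$d$ inequality. The bound \eqref{eq:Hop} misses the logarithm. Also, on a given complex it covers only $q\lesssim\log(1/\epsilon)/k$, whereas a set of measure $\alpha$ calls for $q\approx\log(1/\alpha)/d$. We are led to ask:
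\begin{center}
\emph{What is the optimal hypercontractive constant of an HDX as $q$ grows?}
\end{center}

\subsection{Main results}

A function has \emph{degree $d$} if it is a sum of $T$-juntas with $|T|\le d$. For example, $f^{\le d}$ has degree $d$. A $T$-junta $h$ is \emph{pure} if $A_Bh=0$ for all $B\subsetneq T$. Under the hypotheses below, a function of degree $d$ is uniquely a sum $\sum_{|T|\le d}f_T$ of pure $T$-juntas (Lemma \ref{lem:parseval}). Its \emph{influences} are
\[
I_{S,x}[f]=A_S\Big[\Big(\sum_{T\supseteq S}f_T\Big)^2\Big](x).
\]
On a product space these are the usual ones. Throughout, $\epsilon>0$, $1\le d\le k$, and $N=\sum_{j\le d}\binom kj\le2^k$. The letters $C,c$ denote positive absolute constants that may change from line to line, and $C_0$ is a sufficiently large absolute constant.

\begin{thm}\label{thm:main}
Let $\mu$ be $\epsilon$-product with $\epsilon k\le e^{-C_0d^2}$. For every real $q\ge4$ and every $f$ of degree $d$,
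\begin{equation}\label{eq:main}
\|f\|_q^q\le K^{qd}\sum_{|S|\le d}\E_xI_{S,x}[f]^{q/2},
\end{equation}
where
\[
K=C\Big(\frac q{\log q}+\frac{d^2q}{\log(1/\epsilon k)}\Big).
\]
If instead $\epsilon\le N^{-C_0q}$, then \eqref{eq:main} holds with $K=Cq/\log q$.
\end{thm}

Thus one hypothesis, free of $q$, gives $K=O(q)$ for every $q$. If $\epsilon k\le q^{-C_0d^2}$, we get the product space value $K=O(q/\log q)$. Both terms of $K$ are needed, and so is the scale $1/k$ for $\epsilon$.

\begin{thm}\label{thm:lower}
Fix $d$, $q\ge4$ and $\eta>0$, and suppose that \eqref{eq:main} holds for all $k$ and all $(\eta/k)$-product measures. If $\eta\le1$, then
\[
K\ge c\Big(\frac q{\log q}+\frac q{\log(4d/\eta)}\Big).
\]
If $\eta\ge1$, $d=1$ and $q=4$, then $K\ge c\eta^{1/4}$.
\end{thm}

So for each fixed $d$, the best $K$ in the range $\epsilon k\le e^{-C_0d^2}$ has order $q/\log\min\{q,1/\epsilon k\}$. We have not determined how the expansion must depend on $d$. In particular, we do not know whether $\epsilon k\le c$ suffices for $K=O(q)$ in all degrees.

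\subsection{Applications}

\subsubsection{Global functions}
We remove the logarithmic loss from \eqref{eq:Hop}. The hypothesis below holds whenever $\epsilon\le2^{-C_0qk}$, and it is polynomial in $k$ for fixed $q$ and $d$.

\begin{cor}\label{cor:global}
Let $q\ge4$ and $\epsilon\le N^{-C_0q}$. Every $(d,\delta)$-global function satisfies
\[
\|f^{\le d}\|_q\le\Big(\frac{Cq}{\log q}\Big)^d\delta^{1-2/q}\|f\|_2^{2/q}.
\]
\end{cor}

Let $\mathrm T_\rho f=\sum_S\rho^{|S|}f^{=S}$ be the noise operator. Suppose that $\epsilon\le2^{-C_0qk}$ and that $A_S(f^2)\le r^{2|S|}\|f\|_2^2$ for all $S$, where $r\ge1$. Summing over the degrees gives $\|\mathrm T_\rho f\|_q\le2\|f\|_2$ for $0\le\rho\le c\log q/(rq)$. This is the noise rate of \cite{KLM}.

\subsubsection{A sharp level-$d$ inequality}
Let $P_d$ be the orthogonal projection onto the functions of degree $d$.

\begin{thm}\label{thm:level}
Let $0\le f\le1$, and suppose that $A_Sf\le\delta\le e^{-2d}$ whenever $|S|\le d$. If $\epsilon k\le e^{-C_0d^2}$, then
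\[
\|P_df\|_2^2\le\delta\,\E[f]\Big(\frac{C\log(1/\delta)}d\Big)^d .
\]
With no assumption on $\epsilon$, we have $\sum_{|S|\le d}\|f^{=S}\|_2^2\le\delta\,\E[f]\big(Cd(1+\epsilon k)\log(1/\delta)\big)^d$.
\end{thm}

The expansion here does not depend on $\delta$. The first bound is tight up to $C$, as subcubes of the Boolean cube show.

\subsection{Techniques}
Spectral expansion $\epsilon$ gives only about $\epsilon^{2/q}$ in $L^q$. An argument that treats $\mu$ as a product measure in $L^q$ therefore needs $\epsilon$ to be exponentially small in $q$. We use such a perturbative argument only for moments bounded in terms of $d$ (times $\log q$, if we want the logarithmic gain). It shows that $f^2$ is dominated, off a small set, by a \emph{square function}, which is a sum of nonnegative juntas.

We then amplify this statement. The function $f$ is an average of rescaled copies of itself that live on random blocks of coordinates. If domination fails badly for $f$, then it fails either for a derivative of $f$ or on a constant fraction of the blocks. The first case is handled by induction on the degree, and the second is exponentially unlikely. Finally, the square function itself has degree $d$, so the best constant in the moment inequality can be bounded in terms of its own square root.

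\subsection{Related work}
Bafna, Hopkins, Kaufman and Lovett \cite{BHKL} proved a fourth moment inequality at the same time as \cite{GLL}. KKL-type theorems under weak expansion appear in \cite{H2}. The proof of \eqref{eq:Hop} uses Bourgain's symmetrisation, following O'Donnell and Zhao; our square function plays a similar role. For independent variables, inequalities of the shape \eqref{eq:main} belong to the theory of Rosenthal inequalities and $U$-statistics \cite{JSZ,GLZ}, from which we borrow decoupling and truncation. Pure juntas are the hierarchically orthogonal components used in statistics \cite{CGP}.

The ideas of Section \ref{sec:tilts} are known. Lemma \ref{lem:poincare} is a form of trickling down \cite{Opp}; see \cite{LO} for arguments with pairs of projections. Das, Hopkins, Ray and Tung \cite{DHRT} proved Chernoff bounds on HDX from the stability of links under tilting, and they report a small-mean bound of Bafna and Tjowasi. Passing from vertices to random blocks of vertices goes back to Dikstein and Hopkins \cite{DH}. We prove the versions that we need.

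\subsection{Organisation}
Section \ref{sec:tilts} treats concentration, and Section \ref{sec:kernels} sets up the decompositions. Section \ref{sec:square} proves the square function inequality. Theorems \ref{thm:main} and \ref{thm:lower} are proved in Section \ref{sec:hyper}, and the applications in Section \ref{sec:apps}.

\section{$\epsilon$-product spaces and their tilts}\label{sec:tilts}

From now on $\mu$ is $\epsilon$-product, functions are defined on its support, and
\[
\eta=\epsilon k,\qquad D=\min\{d!,N\}.
\]
Note that $N\ge\max\{k,2^d\}$. A \emph{link} of $\mu$ is its conditional law given some $x_J$. We view links and marginals as $\epsilon$-product measures on $k$ coordinates, some of which are constant.

\begin{lem}[{\cite[Lemma 3.3]{GLL}}]\label{lem:blocks}
If $S\cap T=\varnothing$ and $f$ is an $S$-junta, then $\|A_Tf-\E f\|_2\le\epsilon\sqrt{|S||T|}\,\|f\|_2$.
\end{lem}

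Applying this in links gives $\|A_UA_B-A_{U\cap B}\|_{2\to2}\le\eta$. If $T\not\subseteq U$, the alternating sum of the $A_{U\cap B}$ over $B\subseteq T$ vanishes, and so
\begin{equation}\label{eq:leak}
\|A_Uh^{=T}\|_2\le2^{|T|}\eta\|h\|_2 .
\end{equation}

In the next two lemmas $U_1,\dots,U_\ell$ is a partition of $[k]$ into blocks, which may be empty.

\begin{lem}\label{lem:poincare}
Let $\nu$ be the probability measure proportional to $\mu\prod_ia_i$, where $a_i$ is a $U_i$-junta with values in $[1,M]$ and $4M\eta\le1$. If $f_i$ does not depend on the block $U_i$, then $\Var_\nu f\le2\sum_i\E_\nu(f-f_i)^2$.
\end{lem}

\begin{proof}
Fix $i\ne j$ and condition on all the other blocks. Write $y,y'$ for the two remaining blocks, $\beta=\epsilon\sqrt{|U_i||U_j|}$ and $Z=\E_\mu a_ia_j$. Let $\phi(y),\psi(y')$ have $\nu$-variance $1$, and shift them so that $\E_\mu a_i\phi=\E_\mu a_j\psi=0$. Then
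\[
\E_\mu(a_i\phi)^2\le M\min_t\E_\mu a_i(\phi-t)^2\le MZ,\qquad\E_\mu a_i^2\le MZ,
\]
and likewise for $j$. By Lemma \ref{lem:blocks}, each of $|\E_\nu\phi\psi|$, $|\E_\nu\phi|$ and $|\E_\nu\psi|$ is at most $M\beta$. Hence the $\nu$-conditional expectation $P$, from mean zero functions of $y$ to those of $y'$, has norm at most $2M\beta$.

Work in $L^2(\nu)$, and let $\Pi_if=f-\E_\nu[f\mid x_{[k]\setminus U_i}]$. Under the conditioning, write $f=\E_\nu f+u(y)+v(y')+f_0$, where $u,v$ have mean zero and $f_0$ is orthogonal to all functions of one block. Then $\Pi_if=f_0+u-Pu$ and $\Pi_jf=f_0+v-P^*v$, so
\[
\langle\Pi_if,\Pi_jf\rangle=\|f_0\|^2-\big\langle P(I-P^*P)^{1/2}u,(I-PP^*)^{1/2}v\big\rangle\ge-2M\beta\|\Pi_if\|\|\Pi_jf\|.
\]
By Cauchy--Schwarz this lower bound survives averaging over the conditioning. Thus $\Pi=\sum_i\Pi_i$ satisfies
\[
\|\Pi f\|^2\ge\sum_i\|\Pi_if\|^2-2M\epsilon\Big(\sum_i\sqrt{|U_i|}\,\|\Pi_if\|\Big)^2\ge\tfrac12\langle f,\Pi f\rangle,
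\]
and its nonzero eigenvalues are at least $1/2$. Since $\eta<1$, Lemma \ref{lem:blocks} in links shows that a function which does not depend on either of two disjoint sets does not depend on their union. So $\ker\Pi$ consists of the constants. Therefore $\Var_\nu f\le2\sum_i\|\Pi_if\|^2\le2\sum_i\|f-f_i\|^2$.
\end{proof}

\begin{lem}\label{lem:bennett}
Let $u_i$ be a $U_i$-junta with $|u_i|\le1$, and let $Z=\sum_iu_i$. If $4\eta e^{2|t|}\le1$, then
\[
\log\E e^{t(Z-\E Z)}\le\tfrac12e^{2|t|}\sum_i\E u_i^2 .
\]
\end{lem}

\begin{proof}
For $|s|\le|t|$ let $\nu_s\propto e^{sZ}\mu$ and $v(s)=\E_{\nu_s}\sum u_i^2$. By Lemma \ref{lem:poincare}, both $Z$ and $\sum u_i^2$ have $\nu_s$-variance at most $2v(s)$. Their covariance is $v'(s)$, so $v(s)\le e^{2|s|}v(0)$. The second derivative of $\log\E e^{sZ}$ is $\Var_{\nu_s}Z\le2e^{2|s|}v(0)$. Integrate twice.
\end{proof}

\section{Efron--Stein decompositions and square functions}\label{sec:kernels}

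\subsection{Kernels}
Fix $\Lambda\ge e$. A \emph{kernel of order $j$} is a family $g=(g_T)_{|T|=j}$ in which $g_T$ is a $T$-junta. All orders are at most $d$. Put $\|g\|^2=\sum_T\|g_T\|_2^2$ and
\[
F_g=\sum_Tg_T^{=T},\qquad\sigma_B^2=\sum_{T\supseteq B}A_B(g_T^2),\qquad Q_g=\sum_{|B|\le j}\Lambda^{j-|B|}\sigma_B^2 .
\]
We call $Q_g$ the \emph{square function}, and we drop the subscript $g$ when it is clear. The definitions and Cauchy--Schwarz give
\begin{equation}\label{eq:basic}
\E Q=(1+\Lambda)^j\|g\|^2,\qquad Q\ge\Lambda^j\|g\|^2\ge2^{-j}\E Q,\qquad F^2\le2^j\tbinom kjQ .
\end{equation}
We will also use the exact identities $A_Th=\sum_{B\subseteq T}h^{=B}$ and $h^{=B}=(A_Bh)^{=B}$.

Let $J\subseteq S$ with $|S|\le j$. In the link of $x_J$, consider the kernel of order $j-|S|$ whose entry at $T$ is $A_{J\cup T}g_{S\cup T}$ if $T\cap S=\varnothing$, and $0$ otherwise. Denote its two functions by $F^{S,J}$ and $Q^{S,J}$, and regard them as functions of all of $x$. Expanding the definitions, with Jensen's inequality for the second claim, gives
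\begin{equation}\label{eq:derived}
\sum_{T\supseteq S}g_T^{=T}=\sum_{J\subseteq S}(-1)^{|S\setminus J|}F^{S,J},\qquad\sum_{|S|=s}\sum_{J\subseteq S}Q^{S,J}\le\binom jsQ .
\end{equation}
In superscripts we write $i$ for $\{i\}$.

\subsection{$L^2$-estimates}

\begin{lem}\label{lem:L2}
Let $\eta\le1/4$ and let $g$ have order $j$. Then $\|F\|_2^2\le8^j\min\{j!,N\}\|g\|^2$. If $g_T=0$ for all $T\subseteq U$, then $\|A_UF\|_2^2\le64^j\min\{j!,N\}\eta^2\|g\|^2$.
\end{lem}

\begin{proof}
The bounds with $N$ follow from $\|g_T^{=T}\|_2\le2^j\|g_T\|_2$, \eqref{eq:leak} and Cauchy--Schwarz. We prove those with $j!$ by induction, the case $j=0$ being trivial. For $j\ge1$ we have $\E F=0$. Let $L_i=\sum_{T\ni i}g_T^{=T}=F^{i,i}-F^{i,\varnothing}$. As $F-L_i$ does not depend on $x_i$, Lemma \ref{lem:poincare} and induction give
\[
\|F\|_2^2\le2\sum_i\|L_i\|_2^2\le8^j(j-1)!\sum_i\sum_{T\ni i}\|g_T\|_2^2=8^jj!\|g\|^2 .
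\]
For the second bound and $i\in U$, write
\[
A_UF-A_{U\setminus i}(F-L_i)=(A_U-A_{U\setminus i})(F-L_i)+A_UL_i .
\]
Given $x_{U\setminus i}$, the function $F-L_i$ depends only on coordinates outside $U$. By Lemma \ref{lem:blocks} and the first bound, the first term on the right has squared norm at most $\epsilon^2k\,8^jj!\|g\|^2$. By induction, the second has squared norm at most $4\cdot64^{j-1}(j-1)!\,\eta^2\sum_{T\ni i}\|g_T\|_2^2$. Lemma \ref{lem:poincare} now gives $\|A_UF\|_2^2\le(4\cdot8^j+16\cdot64^{j-1})j!\,\eta^2\|g\|^2$, which suffices.
\end{proof}

\begin{lem}\label{lem:parseval}
Every $f$ of degree $d$ is a sum $\sum_{|T|\le d}f_T$ of pure $T$-juntas. If $\eta\le(C^dD)^{-1}$ with $C$ large, then $\sum_T\|f_T\|_2^2\le2\|f\|_2^2$. In that case the decomposition is unique, and
\begin{equation}\label{eq:influence}
\sum_{T\supseteq S}A_S(f_T^2)(x)\le2I_{S,x}[f].
\end{equation}
\end{lem}

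\begin{proof}
Subtracting from a $T$-junta its projection onto the span of the $B$-juntas, $B\subsetneq T$, leaves a pure junta. Existence follows by induction.

Note that $f_T^{=T}=f_T$. Let $s=\sum\|f_T\|_2^2$, fix $j\le j'\le d$, and let $U$ contain each coordinate independently with probability $\rho$. By Lemma \ref{lem:L2}, the polynomial
\[
\E_U\Big\langle\sum_{|T|=j,\,T\subseteq U}f_T,\sum_{|T'|=j',\,T'\not\subseteq U}f_{T'}\Big\rangle=\sum_{|T|=j,\,|T'|=j'}\rho^j(1-\rho^{|T'\setminus T|})\langle f_T,f_{T'}\rangle
\]
is at most $64^dD\eta s$ in absolute value for $\rho\in[0,1]$. By the classical Chebyshev estimate, the coefficients of a polynomial of degree at most $2d$ are bounded by $C^d$ times its maximum modulus on $[0,1]$. The coefficient of $\rho^j$ here is the sum of $\langle f_T,f_{T'}\rangle$ over the pairs with $T\ne T'$. Summing over $j,j'$ gives $|\|f\|_2^2-s|\le s/2$.

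For $T\supseteq S$, the restriction of $f_T$ to the link of $x_S$ is a pure $(T\setminus S)$-junta. So \eqref{eq:influence} is the same bound in that link.
\end{proof}

\subsection{Reducing moment bounds to tame kernels}
Given a further parameter $n\ge1$ and a kernel of order $j$, put
\[
\tau_B=\tau_B(g)=(\Lambda n)^{(j-|B|)/2}n^{|B|}\sigma_B .
\]
Call $g$ \emph{tame} if $\tau_B\le1$ everywhere, for all $B$. The next lemma is a Marcinkiewicz-type interpolation.

\begin{lem}\label{lem:tame}
Let $q\ge3$. Suppose that $\E(F^2+|F|^{2q})\le X\tau_\varnothing^2$ for all tame kernels of order $j$. Then $\E|F|^q\le C^q\Lambda^jX\sum_B\E\tau_B^q$ for all kernels of order $j$.
\end{lem}

\begin{proof}
For $s\in\mathbb Z$ let $g^s_T=2^{-s}g_T\one[2^{s-1}<\max_{B\subseteq T}\tau_B\le2^s]$, and let $F_s=F_{g^s}$. Then $F=\sum_s2^sF_s$. Each $g^s$ is tame, because where $\tau_B>2^s$ all its entries with $T\supseteq B$ vanish. Since $(\Lambda n)^j\sigma_B^2\le\Lambda^j\tau_B^2$,
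\[
\tau_\varnothing(g^s)^2\le\Lambda^j\sum_B\Pr[2^{s-1}<\tau_B\le2^s].
\]
Define $z\ge0$ by $z^q=\sum_s2^{sq}(F_s^2+|F_s|^{2q})$. Then $\E z^q\le2^q\Lambda^jX\sum_B\E\tau_B^q$, and pointwise
\[
|F|\le\sum_{2^s\le z}2^s(z/2^s)^{1/2}+\sum_{2^s>z}2^s(z/2^s)^{q/2}\le Cz.\qedhere
\]
\end{proof}

\section{The square function inequality}\label{sec:square}

For $w\ge0$ let $\Gamma(u,w)=|u|^{2p}/w^{p-1}$, with $\Gamma(0,0)=0$ and $\Gamma(u,0)=\infty$ for $u\neq0$. This function is jointly convex and decreasing in $w$. It satisfies $\Gamma(u+u',w+w')\le4^p(\Gamma(u,w)+\Gamma(u',w'))$.

\begin{thm}\label{thm:square}
Let $p\ge2$ and $e\le\Lambda\le e^p$. Assume one of the following:
\begin{enumerate}
\item[(a)] $\eta\le\Lambda^{-C_0d^2}$ and $n=p/\log\Lambda$;
\item[(b)] $\epsilon\le N^{-C_0p}$ and $n=p/\log\Lambda$;
\item[(c)] $\epsilon$ is arbitrary, $\Lambda=e$ and $n=(1+\eta)d^2p$.
\end{enumerate}
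Then every kernel of order $j\le d$ satisfies $\E\,\Gamma(F,Q)\le(Cn)^{pj}\,\E Q$.
\end{thm}

\subsection{Proof overview}
We first prove the theorem with $Q+R$ in place of $Q$, where $R$ is small in $L^1$ (Lemma \ref{lem:base}). This is an induction on the order. Each step uses an inequality for linear functions (Lemma \ref{lem:linear}), which produces a conditional expectation. Lemma \ref{lem:average} turns that expectation back into a sum of juntas. The error $R$ limits the moments that can be reached in this way, and Lemma \ref{lem:amplify} removes the limit.

Up to and including Lemma \ref{lem:base}, we assume
\begin{equation}\label{eq:standing}
n\ge1,\qquad p=n\log\Lambda\ge2,\qquad\theta:=\sqrt\eta\le(8^dD\Lambda)^{-1}.
\end{equation}
Since $n,\Lambda\le e^p$, factors of $n$ and $\Lambda$ can be absorbed into $C^p$.

\subsection{Linear functions}

\begin{lem}\label{lem:rosenthal}
For $r\in\{p+1,2p\}$ and functions $u_i$ of $x_i$,
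\[
\Big\|\sum_i(u_i-\E u_i)\Big\|_r\le C\Big(\Lambda n\sum_i\E u_i^2\Big)^{1/2}+Cn\Big(\sum_i\E|u_i|^r\Big)^{1/r}.
\]
\end{lem}

\begin{proof}
Let $g$ be a tame kernel of order $1$, so $|ng_i|\le1$ and $\tau_\varnothing^2=\Lambda n\|g\|^2\le1$. Lemma \ref{lem:bennett}, applied to the $ng_i$ with $t=\pm\frac12\log\Lambda$, gives
\[
\E\cosh(pF/2)-1\le e^{n\tau_\varnothing^2/2}-1\le e^{p}\tau_\varnothing^2 .
\]
For real $y$ we have $y^2+|y|^{2r}\le C^p(\cosh(py/2)-1)$. Now apply Lemma \ref{lem:tame} with $q=r$ and $X=C^p$.
\end{proof}

\begin{lem}\label{lem:linear}
Let $u_i$ and $w_i\ge0$ be functions of $x_i$. Put $W=\sum w_i$, $m=\E W$ and $\tilde m=\E\min\{W,m/\theta\}+\theta m$. Then
\[
\E\,\Gamma\Big(\sum_i(u_i-\E u_i),\,W+\Lambda\tilde m\Big)\le(Cn)^p\sum_i\E\,\Gamma(u_i,w_i).
\]
\end{lem}

\begin{proof}
Let $\Gamma_i=\Gamma(u_i,w_i)$ and $G=\sum\E\Gamma_i$. We may assume $G<\infty$ and $m>0$. Then $|u_i|=\Gamma_i^{1/2p}w_i^{(p-1)/2p}$.

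Let $Y=\sum w_i\one[w_i\le m/\theta]$ and $m_1=\E Y$. Lemma \ref{lem:poincare} gives $\E Y^2\le3m_1m/\theta$. Using $\min\{Y,s\}\ge Y-Y^2/4s$ with $s=2m/\theta$, we get $m_1/2\le\E\min\{Y,s\}\le2\tilde m$. So $m_1\le4\tilde m$.

At a point $x$, call $i$ \emph{huge} if $w_i>m/\theta$, \emph{large} if $\Lambda\tilde m/n<w_i\le m/\theta$, and \emph{small} otherwise. The expected number of huge indices is at most $\theta$, and that of large indices is at most $4n/\Lambda$. Let $u_i'=u_i\one[i\text{ small}]$ and $u_i''=u_i-u_i'$. We bound three parts of the sum.

\emph{The small part.} By H\"older, $\sum\E u_i'^2\le G^{1/p}m_1^{1-1/p}$. Also $\sum\E|u_i'|^{2p}\le(\Lambda\tilde m/n)^{p-1}G$. So Lemma \ref{lem:rosenthal} gives
\[
\E\Big|\sum(u_i'-\E u_i')\Big|^{2p}\le(Cn)^p(\Lambda\tilde m)^{p-1}G .
\]

\emph{The remaining part.} Let $r=p+1$ and $y_i=\Gamma_i^{1/r}\one[i\text{ not small}]$. H\"older's inequality gives $\Gamma(\sum u_i'',W)\le(\sum y_i)^r$ pointwise. We have $\sum\E y_i^r\le G$, and the expected number of nonzero $y_i$ is at most $5n/\Lambda$. Hence
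\[
\sum\E y_i\le5nG^{1/r},\qquad\Lambda n\sum\E y_i^2\le\Lambda n(5n/\Lambda)^{1-2/r}G^{2/r}\le Cn^2G^{2/r},
\]
where we used $\Lambda^{1/r}\le e$. By Lemma \ref{lem:rosenthal}, $\E\,\Gamma(\sum u_i'',W)\le(Cn)^{p+1}G$.

\emph{Its mean.} Apply H\"older with exponents $2p$, $2p/(p-1)$ and $2$, separately to the large and to the huge indices. This gives
\[
\Big(\sum\E|u_i''|\Big)^{2p}\le4^pG\big(m_1^{p-1}(4n/\Lambda)^p+m^{p-1}\theta^p\big)\le(Cn)^p\tilde m^{p-1}G .
\]
The three bounds together prove the lemma.
\end{proof}

\subsection{Averaging a sum of nonnegative juntas}
On a product space $A_Uw=A_{T\cap U}w$ for every $T$-junta $w$. On a sparse complex the two sides can be far apart in $L^1$. A truncation repairs this.

\begin{lem}\label{lem:average}
Let $W=\sum_{|T|\le d}w_T$, where $w_T\ge0$ is a $T$-junta, and put $W^U=\sum_TA_{T\cap U}w_T$. There is $R'\ge0$ with $\E R'\le C^dD\theta\,\E W$ such that, for every $U$-junta $m\ge0$,
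\[
A_U\min\{W,m/\theta\}\le W^U+2\theta m+R'.
\]
\end{lem}

\begin{proof}
Let $\bar w_B=\sum_{T\supseteq B}A_Bw_T$, so that $\sum_{T\supseteq B}A_B\bar w_T\le2^d\bar w_B$. For $\lambda\in2^{\mathbb Z}$, call $B$ \emph{heavy} at $x$ if $\bar w_B(x)>\lambda$. Define the $T$-juntas
\[
w^\lambda_T=w_T\one[\text{no subset of $T$ is heavy}]+\theta\lambda\one[T\text{ is a minimal heavy set}],
\]
and let $W_\lambda$ be their sum. Then $W_\lambda\ge\min\{W,\theta\lambda\}$. Since $w_T^\lambda\le w_T+\theta\bar w_T$, we have $W_\lambda^U\le W^U+\theta\widehat W$, where $\widehat W=\sum_TA_{T\cap U}\bar w_T$ has mean at most $2^d\E W$.

We claim that $\bar w_B^\lambda:=\sum_{T\supseteq B}A_Bw^\lambda_T\le2^{d+1}\min\{\bar w_B,\lambda\}$. If no subset of $B$ is heavy, then $\bar w_B\le\lambda$ and $\bar w^\lambda_B\le(1+2^d)\bar w_B$. If $B$ is a minimal heavy set, then $\bar w_B^\lambda=\theta\lambda$. Otherwise $\bar w^\lambda_B=0$. This proves the claim.

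Now $W_\lambda-W_\lambda^U=\sum_{B\not\subseteq U}(\bar w_B^\lambda)^{=B}$. By Lemma \ref{lem:L2}, the function $e_\lambda=A_UW_\lambda-W^U_\lambda$ satisfies
\[
\E e_\lambda^2\le C^dD\eta^2\sum_B\E\min\{\bar w_B,\lambda\}^2 .
\]
As $\sum_\lambda\min\{t,\lambda\}^2/\lambda\le4t$, the function $Y=\sum_\lambda e_\lambda^2/\lambda$ has $\E Y\le C^dD\theta^4\E W$.

At a point where $m>0$, choose $\lambda\in[m/\theta^2,2m/\theta^2)$. Then $|e_\lambda|\le\theta^3\lambda+Y/\theta^3$, and so
\[
A_U\min\{W,m/\theta\}\le A_UW_\lambda\le W^U+\theta\widehat W+2\theta m+Y/\theta^3 .
\]
Take $R'=\theta\widehat W+Y/\theta^3$.
\end{proof}

\subsection{Applying induction}

\begin{lem}\label{lem:base}
Assume \eqref{eq:standing}. For every kernel of order $j$ there is $R\ge0$ with
\[
\E R\le C^dD\theta\,\E Q,\qquad\E\,\Gamma(F,Q+R)\le(C_1n)^{pj}\|g\|^2,
\]
where $C_1$ is an absolute constant.
\end{lem}

\begin{proof}
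For $j=0$ take $R=0$. Let $j\ge1$. Suppose first that $[k]$ is coloured with $j$ colours, and that $g_T=0$ unless $T$ has one element of each colour. We treat such kernels by induction on $j$, and we write $\kappa_j$ for the resulting bound on $\E R/\E Q$.

Let $U$ be the complement of the first colour class, and let $i$ range over that class. Then $F=\sum_i(F^{i,i}-F^{i,\varnothing})$, and each $F^{i,\varnothing}$ is a $U$-junta. Hence
\[
F-A_UF=\sum_i(F^{i,i}-A_UF^{i,i}).
\]
Let $W=\sum_iQ^{i,i}=\sum_{B\not\subseteq U}\Lambda^{j-|B|}\sigma_B^2$. In the notation of Lemma \ref{lem:average}, $Q=W+\Lambda W^U$. In particular $\E Q=(1+\Lambda)\E W$.

Apply the induction hypothesis to $F^{i,i}$, on the marginal on $U$ of the link of $x_i$. It gives $(U\cup\{i\})$-juntas $R_i$ with $\sum\E R_i\le\kappa_{j-1}\E W$. In each link $x_U$ we use Lemma \ref{lem:linear} with $u_i=F^{i,i}$ and $w_i=Q^{i,i}+R_i$. Its parameters become $U$-juntas. We have $m=A_U(W+\sum R_i)$, and Lemma \ref{lem:average} gives
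\[
\tilde m\le W^U+R'',\qquad\text{where }R''=A_U\sum_iR_i+3\theta m+R'.
\]
Set $R=(A_UF)^2+\sum R_i+\Lambda R''$, so that $Q+R\ge(A_UF)^2+\sum w_i+\Lambda\tilde m$. Then
\[
\E\,\Gamma(F,Q+R)\le4^p\|A_UF\|_2^2+(Cn)^p\sum_i\E\,\Gamma(F^{i,i},Q^{i,i}+R_i).
\]
By Lemma \ref{lem:L2}, $\|A_UF\|_2^2\le64^dD\eta^2\|g\|^2\le\theta\|g\|^2$. So each step of the induction costs a factor $(Cn)^p$. Taking expectations in the definition of $R$ gives $\kappa_j\le2\kappa_{j-1}+C^dD\theta$, which is enough.

For a general kernel, colour $[k]$ uniformly at random and delete the entries whose sets miss a colour. Each entry survives with probability $\pi=j!/j^j\ge e^{-j}$. The functions $F,Q$ of the random kernel average to $\pi F,\pi Q$, and its squared norm averages to $\pi\|g\|^2$. Let $\pi R$ be the average of its error terms. Since $\Gamma$ is convex and $\Gamma(\pi u,\pi w)=\pi^{p+1}\Gamma(u,w)$, we lose only a factor $\pi^{-p}\le e^{pj}$.
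\end{proof}

\subsection{Amplification}

\begin{lem}\label{lem:amplify}
Let $a\ge1$, $b\ge d$ and $4\eta\le\gamma\le e^{-64}$. Suppose that every kernel of order $j\le d$, on $\mu$ and on each of its links, satisfies
\begin{equation}\label{eq:seed}
\Pr[F^2>ab^jQ]\le\gamma,\qquad\E F^2\le ab^j\,\E Q .
\end{equation}
Then for every integer $\ell\ge16$, with $K_j=a(64\ell b)^j$, every such kernel satisfies
\begin{equation}\label{eq:tail}
\E(F^2-K_jQ)_+\le\gamma^{\ell/32}K_j\,\E Q .
\end{equation}
Consequently, for every $p\ge2$, kernels of order $d$ satisfy
\begin{equation}\label{eq:allp}
\E\,\Gamma(F,Q)\le a^p\Big(Cb\Big(1+\frac{pd}{\log(1/\gamma)}\Big)\Big)^{pd}\E Q .
\end{equation}
\end{lem}

\begin{proof}
We prove \eqref{eq:tail} by induction on $j$. For $j=0$ we have $F^2=Q$. Let $j\ge1$.

\emph{Subsampling.} Let $U$ contain each coordinate independently with probability $1/\ell$. Let $F_U,Q_U$ belong to the kernel $(\ell^jg_T\one[T\subseteq U])_T$. Both are $U$-juntas. For fixed $x$ we have $\E_UF_U=F$ and $\E_UQ_U=\ell^jQ$. Expanding in the independent centred variables $\ell\one[i\in U]-1$ and using \eqref{eq:derived}, we get
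\[
\Var_UF_U=\sum_{S\ne\varnothing}(\ell-1)^{|S|}\Big(\sum_{T\supseteq S}g_T^{=T}\Big)^2\le\sum_{S\ne\varnothing}(2\ell)^{|S|}\sum_{J\subseteq S}(F^{S,J})^2=:\mathcal V .
\]
Let $r_U=(F_U^2-ab^jQ_U)_+$, and let $\zeta(x)$ be the least $t\ge0$ with $\Pr_U[r_U(x)>t]\le1/4$. Each of the events
\[
(F_U-F)^2\le4\mathcal V,\qquad Q_U\le4\ell^jQ,\qquad r_U\le\zeta
\]
has probability at least $3/4$ over $U$, so some $U$ satisfies all three. Hence, pointwise,
\begin{equation}\label{eq:pointwise}
F^2\le8a(\ell b)^jQ+8\mathcal V+2\zeta .
\end{equation}
The first term on the right is at most $K_jQ/2$.

\emph{The derivatives.} Apply the induction hypothesis to each $F^{S,J}$ in its link. Since $b\ge j$,
\[
8\sum_{s\ge1}\binom js(2\ell)^sK_{j-s}=8K_j\Big(\Big(1+\frac1{32b}\Big)^j-1\Big)\le\frac{K_j}2 .
\]
Together with \eqref{eq:derived}, this gives $\E(8\mathcal V-K_jQ/2)_+\le\frac12\gamma^{\ell/32}K_j\E Q$.

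\emph{The quantile.} Partition $[k]$ uniformly at random into $U_1,\dots,U_\ell$, so that each block is distributed as $U$. Fix $t\ge0$, and put $Z=\sum_i\one[r_{U_i}>t]$ and $s=\frac12\log(1/\gamma)$. For a fixed partition, \eqref{eq:seed} gives $m:=\E_xZ\le\ell\gamma$. By Lemma \ref{lem:bennett}, $\log\E_xe^{sZ}\le sm+m/2\gamma\le m/\gamma$. Therefore $\E_x(e^{sZ}-1)\le e^\ell m/\gamma$.

On the other hand, fix $x$ with $\zeta(x)>t$. The mean of $Z$ over partitions is at least $\ell/4$. By Jensen, the mean of $e^{sZ}-1$ is at least $\frac12\gamma^{-\ell/8}$. Comparing the two estimates,
\[
\Pr[\zeta>t]\le2\ell e^\ell\gamma^{\ell/8-1}\Pr_{x,U}[r_U>t]\le\gamma^{\ell/32}\Pr_{x,U}[r_U>t].
\]
Integrating over $t$ and using \eqref{eq:seed} gives $\E\zeta\le\gamma^{\ell/32}a(\ell b)^j\E Q$. Now \eqref{eq:pointwise} yields \eqref{eq:tail}.

\emph{Moments.} Let $g\ne0$ have order $d$. Put $\hat\mu=Q\mu/\E Q$ and $Y=F^2/Q$, so that
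\begin{equation}\label{eq:hat}
\E\,\Gamma(F,Q)=\E Q\cdot\E_{\hat\mu}Y^p .
\end{equation}
By \eqref{eq:tail}, $\hat\mu(Y>2a(64\ell b)^d)\le\gamma^{\ell/32}$ for all integers $\ell\ge16$. So under $\hat\mu$ the variable $(Y/2a)^{1/d}/(64b)$ is stochastically dominated by $17+32\xi/\log(1/\gamma)$, where $\xi$ is a standard exponential variable. As $\|\xi\|_{pd}\le pd$, we obtain \eqref{eq:allp}.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem \ref{thm:square}]
The case $j=0$ is trivial. Lowering $d$ preserves each hypothesis and does not increase $n$, so we may assume $j=d$. Let $g\ne0$, and keep the notation of \eqref{eq:hat}. In cases (a) and (b) condition \eqref{eq:standing} holds, and Lemma \ref{lem:base} gives
\begin{equation}\label{eq:split}
\E_{\hat\mu}\big[Y^p\one[R\le Q]\big]\le(2C_1n)^{pd},\qquad\hat\mu(R>Q)\le C^dD\theta .
\end{equation}

\emph{Case (b).} By \eqref{eq:basic}, $Y\le N^2$. So the event $R>Q$ contributes at most $N^{2p}C^dD\theta\le1$ to $\E_{\hat\mu}Y^p$.

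\emph{Case (a).} We verify \eqref{eq:seed} with $\gamma=\Lambda^{-64d^2}$, $a=2e^d$ and $b=Cd$. The bound on $\E F^2$ follows from Lemma \ref{lem:L2}. For a kernel of order $1\le i\le d$, use Lemma \ref{lem:base} with $n_i=100d^2/i$ and $p_i=n_i\log\Lambda$. Markov's inequality and the lower bounds on $Q$ in \eqref{eq:basic} give
\[
\Pr\big[F^2>2(eC_1n_i)^iQ\big]\le e^{-p_ii}+\Pr[R>Q]\le\Lambda^{-100d^2}+C^dD\theta\le\gamma .
\]
As $(d/i)^i\le e^d$, the factor $2(eC_1n_i)^i$ is at most $ab^i$. So \eqref{eq:allp} applies, with exponent $2p$, and gives $(\E_{\hat\mu}Y^{2p})^{1/2}\le(C(d+n))^{pd}$. This settles the case $n\ge d$.

If $n<d$, we return to \eqref{eq:split}. By Cauchy--Schwarz, the event $R>Q$ contributes at most $(Cd)^{pd}(C^dD\theta)^{1/2}$. This is at most $(Cn)^{pd}$, because $(d/n)^{pd}=(d/n)^{nd\log\Lambda}\le\Lambda^{d^2}$.

\emph{Case (c).} Let $c_0=e^{-64}/4$. If $\eta\le c_0$, then Lemma \ref{lem:L2} and Markov's inequality give \eqref{eq:seed} with $a=1/\gamma=e^{64}$ and $b=8d$. So \eqref{eq:allp} is the claim.

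If $\eta>c_0$, let $k'=\lfloor c_0/\epsilon\rfloor<k$. When $k'<d$, \eqref{eq:basic} gives $Y\le(2ek/d)^d\le(C\eta)^d$. When $k'\ge d$, keep only the entries of $g$ inside a uniformly random set of $k'$ coordinates, and apply the previous paragraph to the marginal on that set. Each entry survives with probability $\pi\ge(k'/ek)^d\ge(c/\eta)^d$. Averaging as at the end of Lemma \ref{lem:base} costs a factor $\pi^{-p}\le(C\eta)^{pd}$.
\end{proof}

\section{Proving sharp hypercontractivity}\label{sec:hyper}

\subsection{The upper bound}

\begin{thm}\label{thm:kernel}
Let $q\ge4$, and assume the hypotheses of Theorem \ref{thm:square} with $p=q$ (and with $C_0$ doubled). Then every kernel of order at most $d$ satisfies
\[
\E|F_g|^q\le C^{qd}\sum_B\E\,\tau_B^q .
\]
\end{thm}

\begin{proof}
Fix $r\in\{2,2q\}$. Let $X$ be the least number such that $\E|F|^r\le X\tau_\varnothing^2$ for all tame kernels of order at most $d$ on $\mu$. It is finite because the space is finite, and order $0$ shows that $X\ge1$. By Lemma \ref{lem:tame} and $\Lambda\le e^q$, it suffices to prove $X\le C^{rd}$.

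Let $g$ be tame of order $j$. Put $v=\tau_\varnothing^2$ and $W=n^jQ$. Expanding each $A_B(g_T^2)$ into its components gives
\[
W=\sum_{|B|\le j}w_B^{=B},\qquad w_B=n^j(1+\Lambda)^{j-|B|}\sigma_B^2 .
\]
Tameness gives $w_B\le2^jn^{-|B|}$. Consider the kernel $w^{(t)}=(w_B)_{|B|=t}$. For $|S|=s\le t$,
\[
\tau_S(w^{(t)})^2=n^{t+s}\Lambda^{t-s}\sum_{B\supseteq S,\,|B|=t}A_S(w_B^2)\le4^j\binom{j-s}{t-s}n^{j+s}\Lambda^{j-s}\sigma_S^2\le9^j\tau_S(g)^2 .
\]
So each $3^{-j}w^{(t)}$ is tame, with $\tau_\varnothing^2\le v$. By the definition of $X$ and the triangle inequality, $\E W^r\le6^{rd}Xv$. Also $\E W\le2^dv$, and $W^{r-1}\le W+W^r$.

Theorem \ref{thm:square} with $p=2q$ gives $\E[|F|^{2r}/W^{r-1}]\le C^{rd}\E W$. (For $r=2$, use Jensen's inequality in \eqref{eq:hat}.) By Cauchy--Schwarz,
\[
\E|F|^r\le\Big(\E\frac{|F|^{2r}}{W^{r-1}}\Big)^{1/2}\big(\E W^{r-1}\big)^{1/2}\le C^{rd}\sqrt X\,v .
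\]
Hence $X\le C^{rd}\sqrt X$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Under the first hypothesis take $\Lambda=\min\{q^{3/4},\eta^{-1/(C_0d^2)}\}$. Under the second take $\Lambda=q^{3/4}$. In both cases $\Lambda\ge e$, and $n=q/\log\Lambda$ satisfies $\Lambda\le Cn$. So $\tau_B\le(Cn)^d\sigma_B$.

Write $f=\sum_{j\le d}F_{g^j}$, where $g^j=(f_T)_{|T|=j}$. By \eqref{eq:influence}, each of these kernels has $\sigma_S^2(x)\le2I_{S,x}[f]$. Theorem \ref{thm:kernel} and the triangle inequality give \eqref{eq:main} with $K=Cn$.
\end{proof}

\subsection{The lower bound}
We take the product example of \cite{KLM} and replace its independent bits by a P\'olya urn. Such urns also serve as extremal examples in \cite{DHRT}.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $\beta=\eta/d$. Draw $\vartheta$ from $\mathrm{Beta}(1/\beta,(m-1)/\beta)$, and then draw $m$ independent bits $x_i$ of mean $\vartheta$. Conditioning on some bits increases the sum of the two Beta parameters. Two bits have correlation $1/(1+\text{that sum})$, so this measure is $(\beta/m)$-product. Let $h=\sum_i(x_i-1/m)$, whose summands are pure.

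Take $d$ independent copies on $k=dm$ coordinates, and let $f$ be the product of the copies of $h$. The measure is $(\eta/k)$-product. Both sides of \eqref{eq:main} factor over the copies, so
\[
\|h\|_q^q\le K^q\big(\|h\|_2^q+m\E|x_1-1/m|^q\big).
\]
As $m\to\infty$, $h+1$ converges with all its moments to the negative binomial variable $Z$ with
\[
\Pr[Z=j]=\frac{\prod_{i<j}(1+i\beta)}{j!\,(1+\beta)^{j+1/\beta}},\qquad\E\, Z(Z-1)\cdots(Z-j+1)=\prod_{i<j}(1+i\beta).
\]
Its mean is $1$ and its variance is $1+\beta$. Thus $\|Z-1\|_q^q\le K^q((1+\beta)^{q/2}+1)$.

If $\beta\le1$, let $t=\min\{4q,4/\beta\}$ and $s=q/\log t$. Then $\Pr[Z=j]\ge t^{-j}/e$ for $1\le j\le2q$. When $s\ge1$, the choice $j=\lceil s\rceil+1$ gives $\|Z-1\|_q\ge cs$. When $s<1$, the same bound follows from the variance. This proves the first claim. The second follows from $\E(Z-1)^4\ge\E Z(Z-1)(Z-2)(Z-3)\ge6\beta^3$.
\end{proof}

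\section{Applications}\label{sec:apps}

\subsection{Global functions}

\begin{proof}[Proof of Corollary \ref{cor:global}]
It suffices to bound $\sum_{|T|=j}f^{=T}$ for each $j\le d$. Let $g_T=f^{=T}$, so that $|g_T|\le2^d\delta$. The difference
\[
\Delta=F_g-\sum_{|T|=j}f^{=T}=\sum_{|T|=j}\sum_{B\subsetneq T}(-1)^{|T\setminus B|}A_Bf^{=T}
\]
has $\|\Delta\|_\infty\le N^3\delta$, and $\|\Delta\|_2\le N^3\eta\|f\|_2$ by \eqref{eq:leak}. Hence $\|\Delta\|_q^q\le\delta^{q-2}\|f\|_2^2$. By Theorem \ref{thm:kernel} with $\Lambda=q^{3/4}$, it remains to prove
\begin{equation}\label{eq:goal}
\sum_B\E\sigma_B^q\le C^{qd}\delta^{q-2}\|f\|_2^2 .
\end{equation}

Theorem \ref{thm:square}(b) with $p=2$ and $\Lambda=e$ shows, by Cauchy--Schwarz, that $\|F_u\|_2^2\le C^d\|u\|^2$ for every kernel $u$ on every link. The adjoint of $u\mapsto F_u$ is $h\mapsto(h^{=T})_T$. So in every link
\begin{equation}\label{eq:bessel}
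\sum_{|T|\le d}\|h^{=T}\|_2^2\le C^d\|h\|_2^2 .
\end{equation}
In particular $\sum_B\E\sigma_B^2\le C^d\|f\|_2^2$.

Fix $B$. For $J\subseteq B$ let $G_J=\sum_T((f|_{x_J})^{=T})^2$, where the components are taken in the link of $x_J$, and $T$ ranges over the sets of size $j-|B|$ disjoint from $B$. Since $f^{=B\cup T}=\sum_J(-1)^{|B\setminus J|}(f|_{x_J})^{=T}$, we have $\sigma_B^2\le2^d\sum_JA_BG_J$. By \eqref{eq:bessel}, $A_JG_J\le C^dA_J(f^2)\le C^d\delta^2$. Also $G_J\le N^3\delta^2$. As $G_J$ does not depend on $B\setminus J$, Lemma \ref{lem:blocks} gives
\[
\|A_BG_J-A_JG_J\|_2^2\le\eta^2\|G_J\|_2^2\le N^C\eta^2\delta^2\|f\|_2^2 .
\]
By Chebyshev, $\sigma_B^2\le C^d\delta^2$ outside an event of probability at most $N^C\eta^2\|f\|_2^2/\delta^2$. Everywhere $\sigma_B^2\le N^3\delta^2$. So these events contribute at most $N^{Cq}\eta^2\delta^{q-2}\|f\|_2^2$ to \eqref{eq:goal}, and their complements contribute at most $(C^d\delta)^{q-2}\sum_B\E\sigma_B^2$. This proves \eqref{eq:goal}.
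\end{proof}

\begin{rem}
The same kernels recover \eqref{eq:GLL}, with $C^d$ in place of $20^d(4d)^{|S|}$. We may assume that $\epsilon$ is small in terms of $k$, since otherwise the error term dominates. The sum of $\sigma_S^2$ over the orders $j\le d$ differs from $I^{\le d}_{S,x}[f]$ by terms $A_S(f^{=T'}A_{T'}f^{=T})$ with $T\not\subseteq T'$. By \eqref{eq:leak}, their squared $2$-norms and $\|\Delta\|_4^4$ are $O_k(\epsilon^2)\|f\|_2^2\|f\|_\infty^2$. Now apply Theorem \ref{thm:kernel} with $q=4$.
\end{rem}

\subsection{The level-$d$ inequality}

\begin{proof}[Proof of Theorem \ref{thm:level}]
Use Theorem \ref{thm:square} with $\Lambda=e$ and $p=\log(1/\delta)/d\ge2$. Let $g$ be a kernel of order at most $d$. Since $Q$ is a sum of nonnegative juntas on at most $d$ coordinates, $\E[Qf]\le\delta\,\E Q$. By H\"older's inequality and $\delta^{-1/p}=e^d$,
\[
\E[F^2f]\le\big(\E\,\Gamma(F,Q)\big)^{1/p}\big(\E[Qf]\big)^{1-1/p}\le(Cn)^d\delta\|g\|^2 .
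\]
Hence $\langle F_g,f\rangle^2\le(Cn)^d\delta\,\E[f]\,\|g\|^2$.

For the first claim use case (a), where $n=\log(1/\delta)/d$. By Lemma \ref{lem:parseval}, $P_df=\sum_{j\le d}F_{g^j}$ with $\sum_j\|g^j\|^2\le2\|P_df\|_2^2$. Therefore
\[
\|P_df\|_2^4=\langle P_df,f\rangle^2\le(Cn)^d\delta\,\E[f]\,\|P_df\|_2^2 .
\]
For the second claim use case (c), where $n=d(1+\eta)\log(1/\delta)$. Take $g_T=f^{=T}$, so that $\langle F_g,f\rangle=\|g\|^2$, and sum over the orders.
\end{proof}

\end{document}
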